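\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\hs}{\heartsuit}
\newcommand{\cm}[2]{\lceil #1:#2\rceil}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Hb}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Ag}{\mathsf{Ag}}

\title{Completeness and Compactness of\\ Coalgebraic Predicate Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Litak, Pattinson, Sano and Schr\"oder proved coalgebraic predicate logic strongly complete for operators that are neighbourhood-like or Kripke-like in each argument. We remove this restriction on the operators. We extend their calculus to a canonical one, whose axioms are monadic statements about a single transition. It is strongly complete whenever any finitary calculus is, provided that the logic has the L\"owenheim--Skolem property, or admits quasi-ultraproducts, or is based on a functor accessible below the first measurable cardinal. A compact logic of filters shows that this proviso cannot be deleted. With no assumption on the functor, we give necessary and sufficient one-step conditions for strong completeness over countable models and for compactness.
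\end{abstract}

\section{Introduction}

Kripke frames, neighbourhood frames, Markov chains and concurrent games are all coalgebras for a set functor $T$, and their modal logics can be studied together by interpreting operators as predicate liftings. A guiding principle of this approach is that properties of a logic should be read off from its \emph{one-step} fragment, which describes a single element of $TX$ and does not mention coalgebras.

\emph{Coalgebraic predicate logic} (CPL) adds such operators to first-order logic. It was developed by Litak, Pattinson, Sano and Schr\"oder~\cite{LPSS} from a language of Chang~\cite{Chang}. Their main theorem says that a Hilbert calculus built from one-step rules and boundedness axioms is strongly complete if the rules satisfy a condition called $\flat\Lambda$-S1SC. They also show that operators which are $\omega$-bounded but not bounded destroy compactness. These results leave a wide gap. The sufficient condition fails for coalition logic, and even for serial Kripke frames (Example~\ref{ex:old}).

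No sound finitary calculus is strongly complete for a non-compact logic. The best theorem one could hope for would therefore say that one-step axioms yield a strongly complete calculus \emph{whenever CPL is compact}. We prove this under each of three broad hypotheses, and refute it in general.

\begin{itemize}
\item We define \emph{one-step axioms}, which include both kinds of axioms of~\cite{LPSS}, and the calculus $\Hb_T$ generated by the sound ones. Suppose that satisfiable sentences have countable models, or that quasi-ultraproducts exist, or that $T$ is accessible below the first measurable cardinal. Then $\Hb_T$ is strongly complete if and only if CPL is compact (Theorem~\ref{thm:main}). This applies to every structure covered by the theorem of~\cite{LPSS}.
\item Under the first hypothesis, either $\Hb_T$ proves all valid sentences, or CPL is neither countably compact nor recursively axiomatizable (Theorem~\ref{thm:dich}).
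\item Under the third, with finitely many operators, strong completeness holds exactly when the number of one-step behaviours on an $n$-element set is polynomially bounded (Theorem~\ref{thm:growth}).
\item For arbitrary functors, we characterize strong completeness over countable models (Theorem~\ref{thm:scott}) and compactness (Theorem~\ref{thm:limit}) by one-step conditions.
\item There is a structure with two operators for which CPL is compact and recursively axiomatizable, but no set of sound one-step axioms is even weakly complete (Theorem~\ref{thm:counter}).
\end{itemize}
As a concrete application we obtain a finite set of axiom schemes that is strongly complete for first-order coalition logic (Example~\ref{ex:coal}).

We recall the language in \S\ref{sec:syntax} and prove the completeness theorems in \S\ref{sec:compl}. The exact criteria are in \S\ref{sec:criteria} and the counterexample is in \S\ref{sec:failure}.

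\subsection{Related Work}

The closest result is the completeness theorem of~\cite[\S3.2]{LPSS}, whose neighbourhood case goes back to Makowsky and Marcja~\cite{MM}. We use that case as our starting point. Later work on CPL treats canonicity over monotone frames~\cite{Yamamoto} and interpolation~\cite{Samwel}; we know of no extension of the completeness theorem. For propositional coalgebraic logic, Schr\"oder~\cite{Schroeder} showed that the sound one-step rules are always weakly complete, and sufficient conditions for strong completeness are given in~\cite{SP}. The two-sorted translation that we use appears in~\cite{HKP,LPSS,Yamamoto}.

Our methods come from classical and abstract model theory. The proof of Theorem~\ref{thm:dich} adapts Lindstr\"om's argument~\cite{Lindstroem}. His theorem does not apply directly, since CPL can assert that a one-step structure is induced by $T$ but has no general means of denying it. Logics without negation can be compact, have the L\"owenheim--Skolem property, and still exceed existential second-order logic~\cite{SV}. Our axiom format is that of Feferman's many-sorted preservation theorems~\cite{Feferman}. Saturation relative to a Scott set is due to Wilmers~\cite{Wilmers}. Theorem~\ref{thm:limit} is a one-step version of the ultrapower criteria for compactness of abstract logics~\cite{MS,Lipparini}. The counterexample relies on Shelah's theorem on the cofinality quantifier~\cite{Shelah75,CZ}.

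\section{Syntax, Semantics and Examples}\label{sec:syntax}

Fix a set $\Lambda$ of operators of finite arity. A \emph{$\Lambda$-structure} consists of a functor $T:\mathsf{Set}\to\mathsf{Set}$ and a predicate lifting for each $n$-ary $\hs\in\Lambda$. We write the lifting as a relation $t\models\hs(A_1,\dots,A_n)$ between elements of $TX$ and subsets of $X$. It must be natural: for $f:X\to Y$, $t\in TX$ and $A_i\subseteq Y$,
\begin{equation}\label{eq:nat}
Tf(t)\models\hs(A_1,\dots,A_n)\iff t\models\hs(f^{-1}A_1,\dots,f^{-1}A_n).
\end{equation}
We fix such a structure and assume $T1\neq\emptyset$.

Over a set $\Sigma$ of predicate symbols, the formulas of CPL are
\[
\phi::= x=y\mid P(\vec x)\mid\bot\mid\phi\to\phi\mid\forall x.\phi\mid x\hs\cm{y_1}{\phi_1}\dots\cm{y_n}{\phi_n},
\]
where $y_i$ is bound in $\phi_i$. A \emph{model} $(C,\gamma,I)$ consists of a nonempty set $C$, a map $\gamma:C\to TC$ and an interpretation $I$ of $\Sigma$. The modal formula above holds under a valuation $v$ if $\gamma(v(x))\models\hs(A_1,\dots,A_n)$, where $A_i$ is the set of those $c$ for which $\phi_i$ holds under $v[c/y_i]$. Constants, when we need them, are simulated by singleton predicates.

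A \emph{theory} is a set of sentences, and \emph{countable} includes finite. The following notions always range over all signatures $\Sigma$. For infinite $\kappa$, CPL is \emph{$\kappa$-compact} if every finitely satisfiable theory of size at most $\kappa$ has a model. A calculus is \emph{$\kappa$-complete} if every consistent theory of size at most $\kappa$ has a model. \emph{Compact} and \emph{strongly complete} mean that this holds for all $\kappa$, and \emph{weakly complete} means that every consistent sentence has a model. For the sound finitary calculi considered below,
\begin{equation}\label{eq:split}
\text{$\kappa$-completeness}\iff\text{weak completeness and $\kappa$-compactness}.
\end{equation}
CPL has the \emph{L\"owenheim--Skolem property} if every satisfiable sentence has a countable model. For a regular cardinal $\lambda$, the functor $T$ is \emph{$\lambda$-accessible} if every $t\in TX$ has a \emph{support} of size less than $\lambda$, that is, a subset $\iota:Y\hookrightarrow X$ such that $t$ is in the image of $T\iota$.

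\begin{exa}[Countable supports]
Let $T$ be $\aleph_1$-accessible, as are the discrete distribution functor and the functor of games with countably many moves. Then CPL has the L\"owenheim--Skolem property, whatever the operators. Indeed, given a model of $\phi$, take a countable nonempty subset $\iota:Y\hookrightarrow C$ that is closed under Skolem functions for the subformulas of $\phi$ and contains a support of $\gamma(c)$ for each $c\in Y$. Choose $\gamma':Y\to TY$ with $T\iota\circ\gamma'=\gamma\circ\iota$. By induction and \eqref{eq:nat}, the subformulas of $\phi$ keep their truth values in $Y$.
\end{exa}

\begin{exa}[Elementary presentations]\label{ex:elem}
Let $\mathcal K$ be an elementary class. For each $n$-ary $\hs$, let $\tau_\hs$ be a first-order sentence in the vocabulary of $\mathcal K$ and $n$ further unary predicates. A structure $W\in\mathcal K$ and a map $f$ from a designated sort of $W$ to $X$ determine relations on $\Pow X$, by letting $\hs\vec A$ hold iff $(W,f^{-1}\vec A)\models\tau_\hs$. Let $TX$ be the set of families of relations that arise in this way, with maps acting by composition with $f$. This covers serial Kripke frames, conditionals over preference orders, and coalition operators over games with arbitrary sets of moves.
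\end{exa}

\section{Completeness}\label{sec:compl}

\subsection{One-Step Models and One-Step Axioms}

\begin{defi}
The \emph{one-step language} is the two-sorted first-order language with point variables $y,z,\dots$, set variables $p,q,\dots$ and atomic formulas $\top$, $y=z$, $y\in p$ and $\hs\vec p$. A formula in negation normal form is \emph{set-universal} if it has no quantifier $\exists p$, and \emph{set-existential} if it has no quantifier $\forall p$. Point quantifiers are unrestricted in both cases. A \emph{one-step axiom} is a set-universal sentence.
\end{defi}

\begin{defi}
A \emph{one-step model} $N=(X,B,(\hs^N)_{\hs\in\Lambda})$ consists of a nonempty set $X$, a Boolean subalgebra $B\subseteq\Pow X$ containing the singletons, and relations $\hs^N$ on $B$ of the proper arities. It is \emph{realized} by $t\in TX$ if
\[
\hs^N\vec A\iff t\models\hs\vec A\qquad\text{for all $\hs\in\Lambda$ and all $\vec A$ from $B$.}
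\]
It is \emph{full} if it is realizable and $B=\Pow X$. A one-step axiom is \emph{sound} if it holds in all full one-step models. We write $\Ax(T)$ for the set of sound one-step axioms.
\end{defi}

Up to isomorphism, one-step models are the models of one first-order sentence. Equality of sets is definable in them by extensionality.

Write $N\sqsubseteq P$ if there is a bijection $f$ from the points of $N$ to those of $P$ such that $f[A]$ is a set of $P$ for each set $A$ of $N$, and $\hs^N\vec A\iff\hs^Pf[\vec A]$. In that case one-step axioms true in $P$ are true in $N$, and by \eqref{eq:nat} $N$ is realizable if $P$ is. In particular, realizable models satisfy $\Ax(T)$. The following converse is all that we know at the outset.

\begin{lem}\label{lem:ex}
If $N\models\Ax(T)$, then each set-existential sentence true in $N$ holds in some full one-step model.
\end{lem}
\begin{proof}
Otherwise its negation is a sound one-step axiom that fails in $N$.
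\end{proof}

The $\Lambda$-structure \emph{has quasi-ultraproducts} if every ultraproduct of full one-step models is realizable. This is the definition of~\cite[\S5]{LPSS}, read one state at a time. Since ultraproducts preserve $\sqsubseteq$, it implies that realizable models are closed under ultraproducts. By \L o\'s's theorem, the structures of Example~\ref{ex:elem} have quasi-ultraproducts.

\subsection{Hilbert-style Calculus}

Let $\Hb$ be the calculus of~\cite{LPSS} with congruence as its only one-step rule. Its axioms are the generalizations of the following formulas: the usual axioms of first-order logic with equality, including replacement of equals to the left of $\hs$; renaming of comprehension variables; and
\[
\Bigl(\forall y.\bigwedge\nolimits_i(\phi_i\leftrightarrow\psi_i)\Bigr)\to\bigl(x\hs\cm y{\phi_1}\dots\cm y{\phi_n}\to x\hs\cm y{\psi_1}\dots\cm y{\psi_n}\bigr).
\]
Its only rule is modus ponens. In a \emph{neighbourhood model}, each state carries an arbitrary $n$-ary relation on $\Pow C$ for each $n$-ary operator. We use the fact that \emph{$\Hb$ is sound and strongly complete for neighbourhood models}~\cite[\S3.2]{LPSS}.

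\begin{defi}
A \emph{pattern} is a CPL formula $\phi(y,\vec w)$ with a distinguished variable $y$. Let $\alpha$ be a one-step axiom, $\Phi$ a finite set of patterns and $x$ a fresh variable. To form the CPL formula $\alpha^\Phi(x)$, replace each subformula $\forall p.\theta$ of $\alpha$, from the outside in, by
\[
\bigwedge_{\phi\in\Phi}\forall\vec w.\,\theta[\cm y{\phi(y,\vec w)}/p]\qquad(\vec w\text{ fresh}).
\]
Then read $z\in\cm y\phi$ as $\phi[z/y]$, and put $x$ in front of each modal atom of $\alpha$. The sentences $\forall x.\alpha^\Phi(x)$ are the \emph{instances} of $\alpha$. For $\cA\subseteq\Ax(T)$, the calculus $\Hb\cA$ extends $\Hb$ by all instances of members of $\cA$. The \emph{canonical calculus} is $\Hb_T=\Hb\Ax(T)$.
\end{defi}

Thus $\alpha^\Phi(x)$ says that $\alpha$ holds of $\gamma(x)$ when set variables range over the family $B_\Phi$ of sets defined, with parameters, by patterns in $\Phi$. Since $\alpha$ is set-universal, $\Hb\cA$ is sound. A one-step axiom mentions only one transition, and no relation on points other than equality.

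\begin{thm}[Strong Completeness]\label{thm:main}
Assume at least one of the following.
\begin{itemize}
\item[\textup{(L)}] CPL has the L\"owenheim--Skolem property.
\item[\textup{(Q)}] The $\Lambda$-structure has quasi-ultraproducts.
\item[\textup{(A)}] $T$ is $\lambda$-accessible, and there is no measurable cardinal below $\lambda$.
\end{itemize}
Then $\Hb_T$ is strongly complete if and only if CPL is compact. Under \textup{(Q)}, both statements hold. Under \textup{(L)}, for each infinite $\kappa$, $\Hb_T$ is $\kappa$-complete if and only if CPL is $\kappa$-compact.
\end{thm}

Cases (L) and (A) follow from two sharper results. Say that CPL \emph{defines finiteness} if there are a sentence $\psi$ and a unary predicate $L$ such that the cardinalities of $L$ in models of $\psi$ are exactly the positive integers.

\begin{thm}[Dichotomy]\label{thm:dich}
Assume \textup{(L)}. If $\Hb_T$ is not weakly complete, then CPL defines finiteness, is not $\aleph_0$-compact, and its valid sentences are not recursively enumerable \textup{(}r.e.\textup{)}. For finite $\Lambda$, the valid sentences are r.e.\ if and only if $\Hb\cA$ is weakly complete for some r.e.\ set $\cA\subseteq\Ax(T)$.
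\end{thm}

\begin{thm}[Growth Criterion]\label{thm:growth}
Assume \textup{(A)} and let $\Lambda$ be finite. Let $g(n)$ be the number of full one-step models with point set $\{1,\dots,n\}$. The following are equivalent, and they imply \textup{(L)}:
\begin{enumerate}
\item $\Hb_T$ is strongly complete;
\item CPL is compact;
\item $g$ is bounded by a polynomial.
\end{enumerate}
\end{thm}

In applications one wants a small set of axioms. A complete $\Hb\cA$ must derive all theorems of $\Hb_T$, and any $\Hb\cA$ that does so can replace $\Hb_T$ above. The following tests are convenient.

\begin{prop}\label{prop:test}
Let $\cA\subseteq\Ax(T)$.
\begin{enumerate}
\item If every one-step model of $\cA$ satisfies $\Ax(T)$, then $\Hb\cA$ and $\Hb_T$ have the same theorems.
\item If for some infinite $\kappa$ every $\kappa$-saturated one-step model of $\cA$ is realizable, then $\Hb\cA$ is strongly complete.
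\item If $\Lambda$ is countable and every countable one-step model of $\cA$ is realizable, then $\Hb\cA$ is $\aleph_0$-complete.
\end{enumerate}
\end{prop}

We allow terms $\{z_1,\dots,z_k\}$ in axioms. After passing to negation normal form, a literal $\ell(\{z_1,\dots,z_k\})$ abbreviates the set-universal formula $\forall q.\bigl(\forall y.(y\in q\leftrightarrow\bigvee_jy=z_j)\bigr)\to\ell(q)$.

\begin{exa}[The theorem of \cite{LPSS}]\label{ex:old}
A one-step rule $\mathbf A/\mathbf P$ gives the axiom $\forall\vec p.((\forall y.\mathbf A(y\in\vec p))\to\mathbf P)$. An operator that is $k$-bounded in its $i$-th argument gives
\[
\forall\vec p.\Bigl(\hs\vec p\leftrightarrow\exists z_1\dots z_k.\bigwedge\nolimits_jz_j\in p_i\wedge\hs\vec p\,[\{z_1,\dots,z_k\}/p_i]\Bigr),
\]
with an extra disjunct for $\emptyset$ if the operator can hold of the empty set. Let $\cA$ consist of these axioms. Over $\Hb$, their instances are equivalent to the schemes \textsc{Onestep} and \textsc{BdPL} of~\cite{LPSS}. For the latter, use congruence and put the pattern $\bigvee_jy=w_j$ into $\Phi$.

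The hypothesis $\flat\Lambda$-S1SC provides the following. If a set of literals $\pm\hs\vec A$ over $X$, with finite sets in the bounded positions, is propositionally consistent with the applicable rule instances, then some $t\in TX$ satisfies it. Apply this to the literals of that form true in a one-step model $N$ of $\cA$. The boundedness axioms hold both in $N$ and of $t$, so $t$ realizes $N$. Hence Proposition~\ref{prop:test}(2) gives the theorem of~\cite{LPSS}. Also (Q) holds, since ultraproducts of full models satisfy $\cA$.

Now consider serial Kripke frames, with $X$ infinite. The set $\{\neg\Diamond F\mid F\subseteq X\text{ finite}\}$ is finitely satisfiable but not satisfiable. So no sound rule set is $\flat\Lambda$-S1SC, although (Q) holds. The same argument applies to coalition logic, using the operator of the grand coalition.
\end{exa}

\begin{exa}[Coalition logic]\label{ex:coal}
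This case is discussed, but not settled, in~\cite[\S3.1]{LPSS}. Let $\Ag$ be a finite nonempty set of agents. Let $TX$ be the set of effectivity functions $E:\Pow\Ag\to\Pow\Pow X$ of strategic games with outcomes in $X$, and put $E\models[Q]A$ iff $A\in E(Q)$. By~\cite{GJT}, $E\in TX$ iff $E(\emptyset)$ has a least element and $E$ is \emph{playable}:
\begin{itemize}
\item each $E(Q)$ is upward closed, contains $X$ and does not contain $\emptyset$;
\item for each $A$, either $A\in E(\emptyset)$ or $X\setminus A\in E(\Ag)$;
\item if $A_1\in E(Q_1)$, $A_2\in E(Q_2)$ and $Q_1\cap Q_2=\emptyset$, then $A_1\cap A_2\in E(Q_1\cup Q_2)$.
\end{itemize}
Let $\cA$ consist of these playability conditions, written as one-step axioms, and the sound axiom
\[
\forall p.\bigl([\Ag]p\to\exists z.(z\in p\wedge[\Ag]\{z\})\bigr).
\]
We claim that $\Hb\cA$ is strongly complete.

Let $(X,B,E)\models\cA$ and put $Z=\{z\mid\{z\}\in E(\Ag)\}$. A set $A\in B$ is in $E(\Ag)$ iff it meets $Z$. By playability it is in $E(\emptyset)$ iff it contains $Z$, and $E(Q)\subseteq E(\Ag)$ for all $Q$. Let $E'(\Ag)$ consist of all subsets of $X$ that meet $Z$, and for $Q\ne\Ag$ put
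\[
E'(Q)=\{Y\subseteq X\mid A\cap Z\subseteq Y\text{ for some }A\in E(Q)\}.
\]
Then $Z$ is least in $E'(\emptyset)$, and the first two playability conditions hold. The third is immediate for the pair $\Ag,\emptyset$. For other pairs it is inherited from $E$, as members of $E(\Ag)$ meet $Z$. Finally, suppose that $Y\in B$ and $A\cap Z\subseteq Y$ with $A\in E(Q)$. Then $(X\setminus A)\cup Y\in E(\emptyset)$, whence $A\cap Y\in E(Q)$ and $Y\in E(Q)$. So $E'$ realizes the model, and Proposition~\ref{prop:test}(2) applies.
\end{exa}

\subsection{General Models}

A \emph{premodel} $M=(C,B,(\hs^M)_{\hs\in\Lambda},I)$ has a nonempty set $C$, a Boolean subalgebra $B\subseteq\Pow C$ containing the singletons, relations $\hs^M\subseteq C\times B^n$, and an interpretation $I$ of $\Sigma$ on $C$. We regard it as a two-sorted first-order structure. Its \emph{local model} at $c\in C$ is the one-step model $M_c=(C,B,(\hs^M(c,-))_{\hs\in\Lambda})$.

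Translate CPL into this language by commuting with the first-order connectives and putting
\[
\bigl(x\hs\cm{y_1}{\phi_1}\dots\cm{y_n}{\phi_n}\bigr)^\circ=\exists\vec p.\Bigl(\hs(x,\vec p)\wedge\bigwedge\nolimits_i\forall y_i.(y_i\in p_i\leftrightarrow\phi_i^\circ)\Bigr).
\]
A \emph{general model} is a premodel that satisfies \emph{comprehension}, $\forall\vec w\,\exists p\,\forall y.(y\in p\leftrightarrow\phi^\circ)$, for every pattern $\phi(y,\vec w)$. Models and neighbourhood models are general models with $B=\Pow C$.

\begin{lem}[Truth Lemma]\label{lem:truth}
Let $M$ be a premodel with comprehension for all patterns that occur as modal arguments in $\phi$. Suppose that each $M_c$ is realized by some $\gamma(c)\in TC$. Then $\phi$ holds in $(C,\gamma,I)$ under exactly those valuations under which $\phi^\circ$ holds in $M$.
\end{lem}
\begin{proof}
By induction. In the modal case, the arguments have the same extensions $\vec A$ on both sides. These lie in $B$, and $\hs^M(c,\vec A)$ iff $\gamma(c)\models\hs\vec A$.
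\end{proof}

\begin{lem}\label{lem:henkin}
If $\Gamma$ is $\Hb\cA$-consistent, then $\Gamma^\circ$ has a general model all of whose local models satisfy $\cA$.
\end{lem}
\begin{proof}
The union of $\Gamma$ with the instances of $\cA$ has a neighbourhood model. View it as a general model and take an $\omega$-saturated elementary extension $M'$. Let $M$ be the result of restricting the set sort of $M'$ to $B=\bigcup_\Phi B_\Phi$. The witnesses of set quantifiers in a formula $\phi^\circ$ are defined by patterns, so by induction $M$ and $M'$ agree on all $\phi^\circ$. Thus $M$ is a general model of $\Gamma^\circ$.

Fix $c$ and a set-universal formula $\theta$ with parameters from $M_c$. Write $\theta|\Phi$ for the statement that $\theta$ holds at $c$ with set quantifiers restricted to $B_\Phi$. This is a first-order condition in $M'$ on $c$ and the parameters, and it becomes stronger as $\Phi$ grows. We show by induction that if $\theta|\Phi$ holds for all $\Phi$, then $M_c\models\theta$.

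Literals, conjunctions and $\forall y$ are immediate. If $\theta_1|\Phi_1$ and $\theta_2|\Phi_2$ both fail, then so does $(\theta_1\vee\theta_2)|(\Phi_1\cup\Phi_2)$; this handles disjunctions. For $\exists y.\theta$, the conditions $\theta(y)|\Phi$ are finitely satisfiable, so by saturation one point satisfies them all. For $\forall p.\theta$ and $A\in B_{\Phi_0}$, the statement $\theta(A)|\Phi$ holds for all $\Phi\supseteq\Phi_0$, and hence for all $\Phi$.

For $\alpha\in\cA$, the instances say that every $\alpha|\Phi$ holds. So $M_c\models\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
For (1), suppose that the negation of an instance of $\alpha\in\Ax(T)$ is $\Hb\cA$-consistent. Lemma~\ref{lem:henkin} gives a local model of $\cA$ in which $\alpha$ fails over some $B_\Phi$, and hence fails. This contradicts the assumption. For (2), take a $\kappa$-saturated elementary extension of the general model from Lemma~\ref{lem:henkin}. Its local models are $\kappa$-saturated, so Lemma~\ref{lem:truth} applies. For (3), take a countable elementary substructure instead.
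\end{proof}

\subsection{Proof in the L\"owenheim--Skolem Case}

By Lemma~\ref{lem:ex}, each local model in a general model for $\Hb_T$ can be approximated by full ones. We need exact realizations, for all states at once and on a common carrier. The first step is to make CPL speak about realizability. This is where functoriality is used.

A \emph{bundle} in a first-order structure $W$ is given by predicates $S(s)$, $X(s,y)$, $B(s,a)$, $E(s,y,a)$ and $H_\hs(s,\vec a)$ for $\hs\in\Lambda$. We require that for each $s\in S$, the sections $X_s$, $B_s$, $H_\hs(s,-)$ form a one-step model, up to isomorphism, with $E_s$ as membership. This model is the \emph{fibre} at $s$. With a new ternary predicate $R$, let $\Link$ be the CPL theory saying that for each $s\in S$, $R(s,-,-)$ is the graph of a function $r_s$ from the universe to $X_s$, and that for all $\vec a$ from $B_s$,
\[
H_\hs(s,\vec a)\leftrightarrow s\hs\cm u{E(s,r_s(u),a_1)}\dots\cm u{E(s,r_s(u),a_n)}\qquad(\hs\in\Lambda).
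\]
For finite $\Lambda$ this is a single sentence.

\begin{lem}\label{lem:link}
A structure $W$ with a bundle can be equipped with a relation $R$ and a map $\gamma:W\to TW$ satisfying $\Link$ if and only if all its fibres are realizable.
\end{lem}
\begin{proof}
By \eqref{eq:nat}, the displayed equivalences say that $Tr_s(\gamma(s))$ realizes the fibre at $s$. This gives one direction. Conversely, let $t_s$ realize that fibre. Take for $r_s$ a retraction of the inclusion $\iota_s:X_s\to W$, and put $\gamma(s)=T\iota_s(t_s)$. Then $Tr_s(\gamma(s))=t_s$. Outside $S$, choose $\gamma$ arbitrarily.
\end{proof}

The second step is a back-and-forth description of $\sqsubseteq$. Call a linear order $L$ \emph{discrete} if it has a greatest element and every non-least element has an immediate predecessor.

\begin{defi}
Let $L$ be discrete. An \emph{$L$-ladder} from a one-step model $N$ to a one-step model $P$ is a family $(J_k)_{k\in L}$ of sets of sort-respecting relations from $N$ to $P$ such that:
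\begin{enumerate}
\item $J_{\max L}\ne\emptyset$;
\item tuples related by some $f\in J_k$ satisfy the same atomic formulas;
\item if $f\in J_k$ and $k'$ is the immediate predecessor of $k$, then every element of $N$, of either sort, is in the domain of an extension of $f$ in $J_{k'}$, and every \emph{point} of $P$ is in the range of such an extension.
\end{enumerate}
\end{defi}

For finite $\Lambda$ these conditions are expressed by one first-order sentence, using an extra sort of codes for the relations.

\begin{lem}\label{lem:ladder}
Let $\Lambda$ be finite.
\begin{enumerate}
\item If every set-existential sentence of quantifier rank at most $n$ true in $N$ is true in $P$, then there is a $\{0,\dots,n\}$-ladder from $N$ to $P$.
\item If $N$ and $P$ are countable and there is an $L$-ladder from $N$ to $P$ with $L$ infinite, then $N\sqsubseteq P$.
\end{enumerate}
\end{lem}
\begin{proof}
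(1) Let $J_k$ consist of the relations $\{(a_i,b_i)\mid i<m\}$ such that every set-existential formula of rank at most $k$ true of $\vec a$ is true of $\vec b$. The first two conditions are clear. For the third, let $(\vec a,\vec b)$ give a member of $J_{k+1}$. Recall that there are finitely many formulas of rank at most $k$ in given variables, up to equivalence.

Given an element $a$, let $\theta$ be the conjunction of the set-existential ones true of $\vec aa$. Then $\exists v.\theta$ holds of $\vec b$, and a witness $b$ extends the relation. Given a point $b$, let $\theta$ be the disjunction of the set-existential ones false of $\vec bb$. The set-existential formula $\forall y.\theta$ is false of $\vec b$, hence of $\vec a$, and a counterexample $a$ extends the relation.

(2) Starting from $\max L$ we can take immediate predecessors forever. So we can build a chain of relations whose union has all of $N$ in its domain and all points of $P$ in its range. Related tuples satisfy the same atomic formulas. Hence the union is a bijection $f$ on points, relates each set $A$ to $f[A]$, and respects the operators.
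\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Let $\phi$ be $\Hb_T$-consistent but unsatisfiable. By Lemma~\ref{lem:henkin}, $\phi^\circ$ has a general model $M^0$ whose local models satisfy $\Ax(T)$. Discard the operators and predicates that do not occur in $\phi$. Let $\psi$ be the conjunction of $\Link$ and a first-order sentence saying that the universe contains:
\begin{itemize}
\item a discrete order $L$;
\item a premodel $M$ of $\phi^\circ$ with comprehension for the modal arguments in $\phi$;
\item a bundle with one fibre $P_c$ for each point $c$ of $M$;
\item for each such $c$, an $L$-ladder from $M_c$ to $P_c$.
\end{itemize}
Note that $M$ is described by ordinary predicates. Modal operators occur only in $\Link$.

For each $n$, the sentence $\psi$ has a model with $|L|=n+1$. Take $M=M^0$. For each $c$, Lemma~\ref{lem:ex} gives a full model $P_c$ of the conjunction of the set-existential sentences of rank at most $n$ true in $M_c$. Lemma~\ref{lem:ladder}(1) supplies the ladders, and Lemma~\ref{lem:link} supplies the coalgebra.

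Suppose that $\psi$ has a model with $L$ infinite. Conjoin a sentence saying that a new predicate maps $L$ injectively onto a proper subset. By (L), we get a countable model of $\psi$ with $L$ infinite. In it, every $P_c$ is realizable by Lemma~\ref{lem:link}, and $M_c\sqsubseteq P_c$ by Lemma~\ref{lem:ladder}(2). So every $M_c$ is realizable, and $\phi$ is satisfiable by Lemma~\ref{lem:truth}. This contradiction shows that $\psi$ defines finiteness.

The sentence $\psi$ together with the sentences $|L|\ge n$ violates $\aleph_0$-compactness. A first-order sentence $\sigma$ in a fresh binary predicate holds in all finite structures iff $\psi\to\sigma^L$ is valid, where $\sigma^L$ is the relativization to $L$. By Trakhtenbrot's theorem, validity is not r.e.

Finally let $\Lambda$ be finite. A weakly complete $\Hb\cA$ with $\cA$ r.e.\ enumerates the valid sentences. Conversely, if these are r.e., then $\Hb_T$ is weakly complete by the above. By Lemma~\ref{lem:link}, a one-step axiom $\alpha$ is sound iff the bundle axioms and $\Link$ entail that all fibres satisfy $\alpha$. So $\Ax(T)$ is r.e.
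\end{proof}

With \eqref{eq:split}, this proves case (L) of Theorem~\ref{thm:main}.

\subsection{Proof in the Ultraproduct Case}

We use the Keisler--Shelah theorem: elementarily equivalent structures $W,W'$ satisfy $W^U\cong W'^U$ for some ultrafilter $U$~\cite[\S6.1]{CK}.

\begin{lem}\label{lem:equiv}
Under \textup{(Q)}, every one-step model $N$ of $\Ax(T)$ is elementarily equivalent to a realizable one.
\end{lem}
\begin{proof}
The set-existential sentences true in $N$ are closed under conjunction, and each holds in a full model. So some ultraproduct $P$ of full models satisfies them all, and $P$ is realizable.

Consider the first-order theory describing models $N'\equiv N$ and $P'\equiv P$ together with a map witnessing $N'\sqsubseteq P'$. A finite part of it mentions finitely many operators. For these, Lemma~\ref{lem:ladder}(1) gives ladders of all finite lengths from $N$ to $P$. First-order compactness and the L\"owenheim--Skolem theorem give countable equivalent models with an infinite ladder, so the finite part is satisfiable by Lemma~\ref{lem:ladder}(2). Hence the whole theory has a model.

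Choose $U$ with $P'^U\cong P^U$. This model is realizable by (Q), and $N\equiv N'^U\sqsubseteq P'^U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case \textup{(Q)}]
Let $\Gamma$ be $\Hb_T$-consistent, and take $M$ as in Lemma~\ref{lem:henkin}, with point set $C$. For each $c\in C$, choose a realizable $N_c\equiv M_c$. Let $W$ be the bundle consisting of the index set $C$ and pairwise disjoint copies of the $M_c$, disjoint also from $C$. Form $W'$ in the same way from the $N_c$.

Then $W\equiv W'$. Indeed, for each finite vocabulary and number of rounds, the second player wins the Ehrenfeucht--Fra\"iss\'e game by using the identity on $C$ and a winning strategy in each pair of fibres. Choose $U$ with $W^U\cong W'^U$.

The local model of $M^U$ at the class of $(c_i)$ is $\prod_UM_{c_i}$, which is a fibre of $W^U$. It is therefore isomorphic to some fibre of $W'^U$. That fibre is an ultraproduct of models $N_c$, so it is realizable. By Lemma~\ref{lem:truth}, $M^U$ yields a model of $\Gamma$. Thus $\Hb_T$ is strongly complete, and compactness follows.
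\end{proof}

\subsection{Proof in the Accessible Case}

Let $\Lambda$ be finite, $X\neq\emptyset$ and $t\in TX$. Call $D\subseteq X$ \emph{null} for $t$ if changing the arguments $\vec A$ inside $D$ never affects whether $t\models\hs\vec A$, for any $\hs$. Null sets are closed under subsets and finite unions. By \eqref{eq:nat}, the complement of a support is null. The \emph{width} of $t$ is the supremum of the sizes of finite families of pairwise disjoint non-null sets.

Suppose that $t$ has finite width $m>0$. Then $X$ has a partition into non-null sets $D_1,\dots,D_m$, none of which splits into two non-null sets. So
\[
v_j=\{A\subseteq X\mid A\cap D_j\text{ is not null}\}
\]
is an ultrafilter. Two sets that belong to the same $v_j$'s have null symmetric difference. Hence whether $t\models\hs\vec A$ is a Boolean function $b_\hs$ of the truth values of $A_i\in v_j$. This also holds for $m=0$, with $b_\hs$ constant. The \emph{profile} of $t$ consists of $m$, the functions $b_\hs$, and the set of those $j$ for which $v_j$ is principal. There are finitely many profiles of each width.

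\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let (W) be the statement that all widths are bounded by a single integer $k$. We show that (W) is equivalent to each of (2) and (3), and that it implies (L). The equivalence with (1) then follows from case (L) of Theorem~\ref{thm:main} and \eqref{eq:split}.

(W)$\Rightarrow$(3). On a finite set, a full model is determined by a profile and at most $k$ points. So $g(n)=O(n^k)$.

(3)$\Rightarrow$(W). Suppose that $t$ has $m$ disjoint non-null sets. These sets, and arguments witnessing that they are not null, generate a finite algebra. Let $f:X\to F$ be the quotient map onto its atoms. Then $s=Tf(t)$ has $m$ disjoint non-null sets, so it has exactly $m'$ non-null singletons for some $m'\ge m$. For an injection $e:F\to\{1,\dots,n\}$, the non-null singletons of $Te(s)$ are the images of those of $s$. Thus $g(n)\ge\binom n{m'}$ for $n\geq|F|$, and $m$ is at most the degree of any polynomial bounding $g$.

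(2)$\Rightarrow$(W). Using unary predicates for sets and for witnessing arguments, write a theory saying that pairwise disjoint sets $D_\xi$ ($\xi<\lambda$) are non-null for $\gamma(c)$, where $c$ is a constant. If (W) fails, each finite part is satisfied in a coalgebra with constant $\gamma$. The whole theory has no model, because a support of $\gamma(c)$ of size less than $\lambda$ misses some $D_\xi$.

(W)$\Rightarrow$(2) and (L). Let $\Gamma$ be finitely satisfiable. Expand the language of general models by predicates that assign to each point $c$ one of the finitely many profiles occurring in $T$, say of width $m$, and ultrafilters $u_{c,1},\dots,u_{c,m}$ of $B$. Require that $u_{c,j}$ contains a singleton if the profile marks $j$ as principal, and that $\hs(c,\vec A)$ is computed by $b_\hs$ from the truth values of $A_i\in u_{c,j}$. These first-order requirements are finitely satisfiable together with $\Gamma^\circ$, so they have a common general model $M$.

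We may assume that each $u_{c,j}$ is the \emph{limit} of a sequence of points, in the sense that each of its members contains almost all terms. If $M$ is countable, this is automatic: choose the $n$-th term in the intersection of the first $n$ members. In general, pass to the union of an elementary chain $(M_n)_{n<\omega}$ in which $M_{n+1}$ has, for each $c$ in $M_n$ and each $j$, a point lying in all sets of $M_n$ that belong to $u_{c,j}$.

Fix $c$. Let $u_{c,j}$ be the limit of $(a^j_n)_{n<\omega}$, with a constant sequence if $j$ is marked principal. Choose $t\in TY$ with the profile assigned to $c$, with partition $(D_j)$ and ultrafilters $(v_j)$. Each $v_j$ contains a set of size less than $\lambda$. A countably complete nonprincipal ultrafilter on such a set would yield a measurable cardinal below $\lambda$. So for nonprincipal $v_j$ there is $h_j:Y\to\omega$ with no fibre in $v_j$. For principal $v_j$, let $h_j$ be arbitrary.

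Define $f:Y\to C$ by $f(y)=a^j_{h_j(y)}$ for $y\in D_j$, and arbitrarily if $m=0$. For $A\in u_{c,j}$ we have $f^{-1}A\in v_j$. Taking complements gives the converse for $A\in B$. By \eqref{eq:nat}, $Tf(t)$ realizes $M_c$. So $\Gamma$ has a model by Lemma~\ref{lem:truth}, and a countable one if $\Gamma$ is countable.
\end{proof}

To finish case (A) of Theorem~\ref{thm:main}, let $\Lambda$ be arbitrary and CPL compact. Theorem~\ref{thm:growth}, applied to each finite subset of $\Lambda$, gives (L). So $\Hb_T$ is strongly complete by case (L). The converse is part of \eqref{eq:split}.

\section{Exact One-Step Criteria}\label{sec:criteria}

We now give conditions on one-step models that are both necessary and sufficient. None of (L), (Q), (A) is assumed in this section.

\subsection{Countable Models}

A \emph{Scott set} is a nonempty family $\cX\subseteq\Pow\omega$ that is closed under joins and Turing reducibility, and contains a path through each infinite binary tree that it contains. Every subset of $\omega$ lies in a countable Scott set. We code formulas by numbers, and consider only Scott sets that contain the code of the countable vocabulary at hand.

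A structure is \emph{$\cX$-saturated} if the complete type of each finite tuple belongs to $\cX$ and, for each set of formulas $\pi(v,\vec w)\in\cX$ and each tuple $\vec a$, the type $\pi(v,\vec a)$ is realized whenever it is finitely satisfiable in the structure.

If $\cX$ is countable, then every consistent theory in $\cX$ has a countable $\cX$-saturated model~\cite{Wilmers}; see also~\cite[Ch.~15]{Kaye}. This is a Henkin construction in which each stage is a complete theory in $\cX$ with finitely many new constants. At each stage one realizes the next type from $\cX$ if this is consistent, and completes the theory using the tree property.

\begin{thm}\label{thm:scott}
For every $\Lambda$-structure with $\Lambda$ countable, the following are equivalent.
\begin{enumerate}
\item Every $\Hb_T$-consistent countable theory has a countable model.
\item Every finitely satisfiable countable theory has a countable model.
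\item Every subset of $\omega$ lies in a countable Scott set $\cX$ such that all countable $\cX$-saturated one-step models of $\Ax(T)$ are realizable.
\end{enumerate}
\end{thm}

By comparison, the hypothesis of~\cite{LPSS} makes \emph{all} one-step models of the axioms realizable.

\begin{lem}\label{lem:scott}
Let $N,P$ be countable $\cX$-saturated one-step models. If every set-existential sentence true in $N$ is true in $P$, then $N\sqsubseteq P$.
\end{lem}
\begin{proof}
We go back and forth, maintaining tuples such that every set-existential formula true of $\vec a$ is true of $\vec b$.

Given an element $a$ of $N$, the set-existential type of $\vec aa$ belongs to $\cX$. It is finitely satisfiable over $\vec b$, so it is realized by some $b$.

Given a point $b$ of $P$, the set-universal type of $\vec bb$ belongs to $\cX$. For a finite conjunction $\theta$ from it, the formula $\exists y.\theta$ is set-universal and true of $\vec b$, hence true of $\vec a$. So this type is realized over $\vec a$ by some point $a$.

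In both cases the invariant holds for $\vec aa,\vec bb$. We conclude as in Lemma~\ref{lem:ladder}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scott}]
(1)$\Rightarrow$(2) holds by soundness.

(3)$\Rightarrow$(1). Let $\Gamma$ be countable and consistent. By Lemma~\ref{lem:henkin}, the first-order theory describing a general model of $\Gamma^\circ$ whose local models satisfy $\Ax(T)$ is consistent. Take $\cX$ as in (3) containing this theory, and a countable $\cX$-saturated model $M$ of it. Formulas about $M_c$ translate effectively into formulas about $M$ with parameter $c$. So each $M_c$ is $\cX$-saturated, hence realizable, and Lemma~\ref{lem:truth} applies.

(2)$\Rightarrow$(3). Let $r\subseteq\omega$; we may assume that $r$ also codes the vocabulary. Choose full models $(P_i)_{i<\omega}$ such that each set-existential sentence with a full model holds in some $P_i$. Take a limit ordinal $\delta$ with $r,(P_i)_{i<\omega}\in V_\delta$. Let $W$ be $(V_\delta,\in)$, expanded by names for these two objects and by the predicates of the bundle with fibres $P_i$.

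Consider the theory consisting of $\Th(W)$, $\Link$, and sentences saying that a new constant is a natural number larger than each $n$. It is finitely satisfiable by Lemma~\ref{lem:link}, so it has a countable model $W'$. All fibres of $W'$ are realizable, including those with nonstandard index. Let $\cX$ be the standard system of $W'$, that is, the family of standard parts of its sets of natural numbers. This is a countable Scott set~\cite[Ch.~13]{Kaye}, and it contains $r$.

Each fibre $P$ of $W'$ is $\cX$-saturated. To see this, note that $\Th(W)$ contains the Tarski biconditionals for the fibres, so satisfaction as defined in $W'$ is correct on standard formulas. Hence the type of each tuple of $P$ is in $\cX$. Suppose that $\pi(v,\vec a)$ is finitely satisfiable in $P$, where $\pi$ is the standard part of $d\in W'$. For each standard $n$, $W'$ satisfies ``some element of $P$ satisfies, with $\vec a$, all formulas in $d$ with code below $n$''. By overspill this holds for a nonstandard $n$, so $\pi(v,\vec a)$ is realized.

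Now let $N$ be a countable $\cX$-saturated model of $\Ax(T)$. The set $\Delta$ of set-existential sentences true in $N$ belongs to $\cX$. By Lemma~\ref{lem:ex} and the choice of the $P_i$, each finite part of $\Delta$ holds in some fibre of $W'$. By overspill again, all of $\Delta$ holds in one fibre $P$. Lemma~\ref{lem:scott} gives $N\sqsubseteq P$, so $N$ is realizable.
\end{proof}

\subsection{Arbitrary Cardinalities}

Quasi-ultraproducts are sufficient for compactness~\cite[\S5]{LPSS}. The condition becomes exact if we allow Keisler's limit ultraproducts.

Let $U$ be an ultrafilter on $I$ and $G$ a filter on $I\times I$. A function on $I$ is \emph{admissible} if its kernel is in $G$. For an admissible family $(N_i)$ of structures, the \emph{limit ultraproduct} $\prod_{U|G}N_i$ consists of the classes of admissible functions in $\prod_UN_i$. It is an elementary substructure, since witnesses can be chosen depending only on $N_i$ and the parameters. The pair $(U,G)$ is \emph{$\kappa$-regular} if there is an admissible map $e$ from $I$ to the finite subsets of $\kappa$ with $\{i\mid\xi\in e(i)\}\in U$ for all $\xi<\kappa$.

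We use Keisler's theorem~\cite[\S6.4]{CK}: if $W$ has a symbol for every finitary relation on its universe, then every model of $\Th(W)$ is isomorphic to some $\prod_{U|G}W$.

\begin{thm}\label{thm:limit}
For every $\Lambda$-structure, CPL is compact if and only if, for each infinite $\kappa$ and each set $\mathcal S$ of full one-step models, there is a $\kappa$-regular pair $(U,G)$ for which all limit ultraproducts of members of $\mathcal S$ are realizable.
\end{thm}
\begin{proof}
Assume the condition, and let $\Gamma=\{\phi_\xi\mid\xi<\kappa\}$ be finitely satisfiable. For each finite $s\subseteq\kappa$, choose a model $M^s$ of $\{\phi_\xi\mid\xi\in s\}$, viewed as a general model. Let $\mathcal S$ be the set of all their local models, and take $U,G,e$ accordingly. Then $\prod_{U|G}M^{e(i)}$ is a general model of $\Gamma^\circ$ whose local models are limit ultraproducts of members of $\mathcal S$. Apply Lemma~\ref{lem:truth}.

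Conversely, let $W$ contain a bundle whose fibres are the members of $\mathcal S$, together with $\kappa$ and its finite subsets. Give $W$ a symbol for every finitary relation. By Lemma~\ref{lem:link} and compactness, $\Th(W)\cup\Link$ has a model $W'$ with an element $d$ that is, in the sense of $W'$, a finite subset of $\kappa$ containing every $\xi<\kappa$. By Keisler's theorem, $W'\cong\prod_{U|G}W$ as first-order structures. The element $d$ witnesses $\kappa$-regularity. The limit ultraproducts of members of $\mathcal S$ are the fibres of $W'$, and these are realizable.
\end{proof}

Under (L) or (A), this condition is therefore equivalent to strong completeness of $\Hb_T$.

\section{Cofinalities and Failure of Completeness}\label{sec:failure}

Compactness alone does not make one-step axioms sufficient. Two transitions can each be compatible with a linear order and yet make contradictory demands on its cofinality.

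Let $\Lambda=\{\Box,e\}$, with $\Box$ unary and $e$ nullary. Let $TX$ consist of the pairs $(F,i)$, with $i\in\{0,1\}$, such that $F$ is the filter on $X$ generated by a weakly decreasing family $(A_l)_{l\in L}$ of nonempty sets. Here $L$ is a nonempty linear order without last element, whose cofinality is $\omega$ if $i=0$ and uncountable if $i=1$. Put $Tf(F,i)=(\{A\mid f^{-1}A\in F\},i)$; this filter is generated by the sets $f[A_l]$. Let $(F,i)\models\Box A$ iff $A\in F$, and $(F,i)\models e$ iff $i=0$.

\begin{thm}\label{thm:counter}
For this structure, CPL is compact, its valid sentences are r.e., and every satisfiable countable theory has a model of size at most $\aleph_1$. However, $\Hb_T$ is not weakly complete.
\end{thm}
\begin{proof}
The first three properties hold for first-order logic extended by the quantifier ``this linear order has cofinality $\omega$'' (\cite{Shelah75}; see~\cite[\S4]{CZ}). We translate into that logic. Add a sort of indices, and predicates that assign to each state $x$ a nonempty linear order $L_x$ without last element and a weakly decreasing family of nonempty sets $A_{x,l}$ of states. One first-order sentence describes this. Translate $x\Box\cm y\phi$ by saying that some $A_{x,l}$ is contained in the extension of the translation of $\phi$. Translate $x\,e$ by saying that $L_x$ has cofinality $\omega$. The models of a CPL theory are exactly those induced by models of its translation, so the three properties transfer.

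Let $\sigma$ say that $<$ is a linear order of the universe without last element, and that
\[
(\forall x\,\forall z.\;x\Box\cm y{z<y})\ \wedge\ (\exists x.\;x\,e)\ \wedge\ (\exists x.\,\neg(x\,e)).
\]
Suppose that $\sigma$ has a model. The filter at a state satisfying $e$ has a countable base $(A_n)$. Choose $a_n\in A_n$. Every final segment $\{y\mid z<y\}$ contains some $A_n$, so $(a_n)$ is cofinal. The filter at a state not satisfying $e$ is closed under countable intersections. It therefore contains $\bigcap_n\{y\mid a_n<y\}=\emptyset$, which is impossible. So $\sigma$ is unsatisfiable.

On the other hand, $\sigma$ holds in the neighbourhood model on $(\omega,<)$ in which every state carries the cofinite filter and $e$ holds at the even numbers. We show that each local model $N$ of it satisfies $\Ax(T)$. Then all axioms of $\Hb_T$ hold in this neighbourhood model, so $\sigma$ is $\Hb_T$-consistent.

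Let $\mu=\omega$ if $N\models e$, and $\mu=\omega_1$ otherwise. Build a continuous elementary chain $(N_\xi)_{\xi<\mu}$ with $N_0=N$, such that $N_{\xi+1}$ has a set $A_\xi$ which satisfies $\Box$ and is contained in every $\Box$-set of $N_\xi$. This is possible by first-order compactness, since the $\Box$-sets form a filter. In the union of the chain, the $A_\xi$ are nonempty and decreasing, and a set satisfies $\Box$ iff it contains some $A_\xi$. So the union is realizable and satisfies $\Ax(T)$. By elementarity, so does $N$.
\end{proof}

In particular, ``countable'' in hypothesis (L) cannot be replaced by ``of size at most $\aleph_1$''.

\section{Conclusions and Further Work}

Under any of (L), (Q) and (A), non-compactness is the only obstacle to a strongly complete one-step axiomatization of CPL. Without such a hypothesis there is a second obstacle, which comes from the interaction of different transitions.

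Several questions remain. We have characterized compactness for all structures, but not the completeness of $\Hb_T$ over uncountable models for structures outside the three classes. We have not determined whether the restriction on measurable cardinals in (A) is needed. Theorem~\ref{thm:main} does not produce a finite axiom set, and it would be useful to find explicit ones for further structures from Example~\ref{ex:elem}, such as preferential conditionals. Finally, our results concern Hilbert calculi, and leave open the cut-elimination problem for bounded operators posed in~\cite[\S6]{LPSS}.

\end{document}
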